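\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PV}{\mathcal{P}_V}
\DeclareMathOperator{\dv}{div}

\begin{document}

\centerline{\large\bf A short proof of convergence in variation}
\centerline{\large\bf for nonlinear Fokker--Planck--Kolmogorov equations}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We give a short proof of the theorem of Bogachev, R\"ockner and Shaposhnikov
on the exponential convergence, in a weighted variation norm, of solutions of
nonlinear Fokker--Planck--Kolmogorov equations to stationary measures.
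The difference of two solutions is measured in a weighted $L^2$-norm relative
to their half-sum, and this norm satisfies a linear differential inequality.
Neither an ergodic theorem nor an auxiliary linear evolution is needed.
Since the argument applies to any two solutions, it also produces the
stationary measure.

\section{Introduction}

This paper concerns the long time behaviour of probability solutions to the
Cauchy problem
\begin{equation}\label{eq}
\partial_t\mu_t=\sum_{i,j}\partial_{x_i}\partial_{x_j}\bigl(a^{ij}(x)\mu_t\bigr)
-\dv\bigl(b(x,\mu_t)\mu_t\bigr),\qquad \mu_0=\nu,
\end{equation}
on $\R^d$. With $A=(a^{ij})$,
$L_\mu\varphi={\rm trace}(AD^2\varphi)+\langle b(\cdot,\mu),\nabla\varphi\rangle$
and $\mu(\varphi)=\int\varphi\,d\mu$, the equation means that
\begin{equation}\label{weak}
\mu_t(\varphi)-\nu(\varphi)=\int_0^t\mu_s(L_{\mu_s}\varphi)\,ds,
\qquad \varphi\in C_0^\infty(\R^d),\ t\ge0.
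\end{equation}
A solution independent of $t$ is called stationary.

Bogachev, R\"ockner and Shaposhnikov \cite[Theorem 3.1]{BRS} proved the estimate
$$
\|W\cdot(\mu_t-\mu)\|_{TV}\le\alpha_1e^{-\alpha_2t},
$$
where $W$ is a growing weight and $\mu$ is a stationary solution with the same
conserved quantities as $\nu$. Their drift is merely Borel in $x$ and may grow
rapidly. It admits a Lyapunov function and, once the conserved quantities are
fixed, it is Lipschitz in the measure with a small constant.
Our Theorem~\ref{main} contains this result. We prove it by showing that, for the
densities $u$ and $v$ of two solutions and a large constant $M$, the quantity
\begin{equation}\label{E0}
E(t)=\frac12\int_{\R^d}\frac{(u-v)^2}{u+v}\,(M+W)\,dx
\end{equation}
satisfies $E'\le-cE$. The following model equation from \cite{BRS} explains both
the conserved quantities and the denominator in (\ref{E0}).

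\begin{example}\rm
Let $d=1$, $A=1$ and $b(x,\mu)=-x+\int y\,\mu(dy)$. All Gaussian measures of
variance $1$ are stationary. The mean of $\mu_t$ is conserved, and it selects
the limit $\mu=v\,dx$. If some moment of $\nu$ is infinite, then so is the same
moment of $\mu_t=u\,dx$. By the Cauchy inequality, the usual energy
$\int(u-v)^2v^{-1}\,dx$ is then infinite for all $t$.
In contrast, $(u-v)^2/(u+v)$ never exceeds $u+v$.
\end{example}

For Lipschitz interactions, convergence under a smallness condition was obtained
by Butkovsky \cite{But} and, by coupling, by Eberle, Guillin and Zimmer \cite{EGZ}.
The proof in \cite{BRS} freezes the drift at $\mu$, takes the corresponding Markov
semigroup, bounds its kernel from below by Harnack's inequality and applies the
Harris theorem \cite{HM}. It then compares the frozen and the nonlinear evolutions
through a gradient bound for the backward equation, and iterates over time
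intervals. The later works of Wang \cite{Wang} and of Hua, Wang and Xie \cite{HWX},
which allow singular drifts under other hypotheses, also start from the ergodicity
of a linear equation and transfer it to the nonlinear one.
See also \cite{BRS2} for diffusion matrices depending on the solution and
\cite{BKrRS} for linear equations with time-dependent coefficients.
Of the tools just listed we keep only Harnack's inequality. Besides it, we quote
the local regularity of densities and the Poincar\'e inequality for Lebesgue
measure on a ball.

The method closest to ours is that of Bakry, Cattiaux and Guillin
\cite[Section 3.1]{BCG}. For a linear semigroup with invariant measure $\mu$, they
combine a local Poincar\'e inequality with an $L^2(\mu)$-norm weighted by a
Lyapunov function plus a constant. The weight $M+W$ and the splitting in
Lemma~\ref{poinc} are theirs. For equal drifts, identity (\ref{id}) below is a case
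of the general relative entropy identity \cite{MMP}. Estimates for the ratio of
two solutions with different drifts appear in \cite{BRS16}. Without the weight,
(\ref{E0}) is the square of Le Cam's distance \cite{LC}.
What we add is the use of the moving measure $\frac12(u+v)\,dx$ in place of $\mu$
in the scheme of \cite{BCG}. The relative density of $u-v$ is then bounded, so the
energy is always finite and the nonlinear term is absorbed by Young's inequality.

Our setting is that of \cite{BRS}. The matrix $A$ is symmetric,
$$
K_1^{-1}I\le A(x)\le K_1I,\qquad |A(x)-A(y)|\le K_2|x-y|,
$$
and we write $|\xi|_A^2=\langle A\xi,\xi\rangle$. We fix a function
$V\in C^2(\R^d)$ with $V\ge1$ and $V(x)\to\infty$ as $|x|\to\infty$, and put
$$
W=V^\gamma,\quad 0<\gamma\le1/2,\qquad \|\sigma\|_W=\int W\,d|\sigma|.
$$
The probability measures with $\mu(V)<\infty$ form the class $\PV$. For
$\mu\in\PV$ the field $b(\cdot,\mu)$ is Borel and
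$|b(\cdot,\mu)|\le C(\mu)V^{1-\gamma}$. A solution is a family
$\{\mu_t\}_{t\ge0}\subset\PV$ satisfying (\ref{weak}) for which $b(x,\mu_t)$ is
Borel in $(x,t)$ and
\begin{equation}\label{int}
\int_0^T\mu_t\bigl(V+W|b(\cdot,\mu_t)|\bigr)\,dt<\infty\qquad\forall\,T>0.
\end{equation}
Integrability of this kind is left implicit in \cite{BRS}, where (\ref{weak}) is
applied to $V$ and to functions growing like $W$. We use it only for that purpose,
and the theorem is false if it is simply omitted (Remark~\ref{need}).
It holds for all stationary solutions in $\PV$ and for the solutions constructed in
\cite[Proposition 4.4]{BRS}.

Section~2 contains the hypotheses and two elementary a priori facts.
The main theorem is proved in Section~3. In Section~4 we deduce from it the
existence of stationary solutions.

\section{Invariant functions and moments}

Both propositions of this section are in \cite{BRS}; we prove them to keep the paper
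self-contained. Fix $\chi\in C_0^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$
near the origin, and let $\chi_k(x)=\chi(x/k)$. By mollification and conservation
of mass, (\ref{weak}) holds for every $C^2$-function that is constant outside a ball.

Consider the functions $\psi\in C^2(\R^d)$ such that
$(|\psi|+|\nabla\psi|+|D^2\psi|)/W$ is bounded and, for some number
$\kappa=\kappa(\psi)$,
$$
\mu(L_\mu\psi)=\kappa\,\mu(\psi)\qquad\forall\,\mu\in\PV.
$$
Those with $\kappa=0$ form the class $I_0^W$, and those with $\kappa>0$ form the
class $I_+^W$.

\begin{proposition}\label{inv}
If $\psi\in I_0^W\cup I_+^W$, then $\mu_t(\psi)=e^{\kappa t}\mu_0(\psi)$ for every
solution. In particular, stationary solutions vanish on $I_+^W$.
\end{proposition}

\begin{proof}
Take $\varphi=\chi_k\psi$ in (\ref{weak}). Since
$|L_{\mu_s}\varphi|\le cW(1+|b(\cdot,\mu_s)|)$ uniformly in $k$, dominated
convergence gives $\mu_t(\psi)=\mu_0(\psi)+\kappa\int_0^t\mu_s(\psi)\,ds$.
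\end{proof}

From now on the drift $b=b_\varepsilon$ depends on a parameter
$\varepsilon\in[0,1)$, which is omitted from the notation. Fix $\nu\in\PV$ with
$\nu|_{I_+^W}=0$ and set
$$
\M_\alpha=\bigl\{\mu\in\PV\colon\ \mu(V)\le\alpha,\ \ \mu|_{I_+^W}=0,\ \
\mu|_{I_0^W}=\nu|_{I_0^W}\bigr\}.
$$
The hypotheses of \cite{BRS} provide numbers $C,\Lambda>0$, $\delta\in[0,1]$ and
positive functions $N_1,N_2$, all of which we allow to depend on $\nu$, such that
for all $\varepsilon\in[0,1)$, $\alpha\ge1$ and $\mu,\sigma\in\M_\alpha$
\begin{gather}
L_\mu V\le(1-\delta)C+\Lambda(\delta\alpha-V),\tag{${\rm H}_1$}\\
|b(\cdot,\mu)|\le N_1(\alpha)V^{1/2-\gamma},\tag{${\rm H}_2$}\\
|b(\cdot,\mu)-b(\cdot,\sigma)|\le
\varepsilon N_2(\alpha)V^{1/2-\gamma}\|\mu-\sigma\|_W.\tag{${\rm H}_3$}
\end{gather}

We use Gronwall's lemma in the following form: if $z$ is locally integrable and
$z(t)-z(s)\le-c\int_s^tz(r)\,dr$ for all $s\le t$, then $e^{ct}z(t)$ is nonincreasing.

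\begin{proposition}\label{mom}
Assume $({\rm H}_1)$ and let $\theta\ge C/\Lambda$. A solution with
$\mu_0\in\M_\theta$ stays in $\M_\theta$, and
\begin{equation}\label{mom1}
\mu_t(V)-C/\Lambda\le e^{-(1-\delta)\Lambda t}\bigl(\mu_0(V)-C/\Lambda\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $y(t)=\mu_t(V)$. Then $\mu_t\in\M_{y(t)}$ by Proposition~\ref{inv}.
Take smooth concave nondecreasing functions $\zeta_n$ that equal the identity
on $[0,n]$ and are constant on $[2n,\infty)$. We have
$$
L_{\mu_t}\zeta_n(V)\le\zeta_n'(V)\bigl((1-\delta)C+\Lambda(\delta y(t)-V)\bigr).
$$
Inserting $\zeta_n(V)$ in (\ref{weak}) and using dominated convergence, we get
$$
y(t)-y(s)\le-(1-\delta)\Lambda\int_s^t\bigl(y(r)-C/\Lambda\bigr)\,dr,\qquad s\le t.
$$
This yields (\ref{mom1}), and hence $y(t)\le\theta$.
\end{proof}

\section{Exponential convergence}

\begin{theorem}\label{main}
Let $\nu\in\PV$, $\nu|_{I_+^W}=0$, and assume $({\rm H}_1)$--$({\rm H}_3)$.
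Given $\alpha>0$, put $\theta=\max\{\alpha,\nu(V),C/\Lambda\}$.
There are $\varepsilon_0,\alpha_1,\alpha_2>0$ such that, for
$\varepsilon\in[0,\varepsilon_0)$, any two solutions with
$\mu_0,\sigma_0\in\M_\theta$ satisfy
\begin{equation}\label{two}
\|\mu_t-\sigma_t\|_W\le\alpha_1e^{-\alpha_2t}\qquad\forall\,t\ge0.
\end{equation}
In particular, if $\mu_0=\nu$ and $\mu$ is a stationary solution with
$\mu|_{I_0^W}=\nu|_{I_0^W}$ and $\mu(V)\le\alpha$, then
$\|\mu_t-\mu\|_W\le\alpha_1e^{-\alpha_2t}$ for all $t\ge0$.
\end{theorem}

The last assertion is \cite[Theorem 3.1]{BRS}. It is the case $\sigma_t\equiv\mu$
of (\ref{two}), because $\mu\in\M_\theta$ by Proposition~\ref{inv}.

We shall differentiate (\ref{E0}) in Lemma~\ref{energy} and bound the resulting
dissipation from below in Lemma~\ref{poinc}. Two classical local results are used.

\smallskip
(A) {\it Regularity and Harnack's inequality}
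(see \cite[Section 3]{BKR} and \cite{AS}, or \cite[Chapters 6 and 8]{book}).
Let probability measures $\mu_t$ satisfy (\ref{weak}) with a Borel drift $b(x,t)$
that is bounded on $B\times(0,\infty)$ for every ball $B$. Then
$\mu_t=u(x,t)\,dx$ for $t>0$, where $u$ is positive and continuous and
$\nabla_xu\in L^2_{loc}(\R^d\times(0,\infty))$. Moreover,
$$
\sup_Bu(\cdot,t)\le H\inf_Bu(\cdot,t+1)\qquad\forall\,t\ge1,
$$
where $H$ depends only on $d$, $K_1$, $K_2$, $B$ and the bound for $|b|$ on the
doubled ball.

\smallskip
(B) {\it Poincar\'e's inequality.} If $f\in W^{1,2}(B)$ has mean $f_B$ over a
ball $B$, then $\int_B(f-f_B)^2\,dx\le C_B\int_B|\nabla f|^2\,dx$.

\smallskip
By Proposition~\ref{mom} we have $\mu_t,\sigma_t\in\M_\theta$ for all $t$.
By $({\rm H}_2)$, assertion (A) applies to both solutions. Denote their densities
by $u,v$ and their drifts by $b_1=b(x,\mu_t)$, $b_2=b(x,\sigma_t)$. Set
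$$
\varrho=\frac{u+v}2,\qquad h=\frac{u-v}{u+v},\qquad
\bar b=\frac{ub_1+vb_2}{u+v},\qquad g=b_1-b_2,
$$
and let $L={\rm trace}(AD^2)+\langle\bar b,\nabla\rangle$. We write $m$ for the
probability measure $\varrho(x,t)\,dx$. Since $\bar b$ is a convex combination of
$b_1$ and $b_2$, and $C\le\Lambda\theta$, we have
\begin{equation}\label{basic}
|h|\le1,\quad m(h)=0,\quad m(V)\le\theta,\quad
LV\le\Lambda(\theta-V),\quad W|\bar b|\le N_1(\theta)V.
\end{equation}
Put $\lambda=\gamma\Lambda$. As $\gamma\le1/2$ and $V\ge1$,
\begin{equation}\label{LW}
LW+\frac{|\nabla W|_A^2}{W}
=\gamma V^{\gamma-1}LV+\gamma(2\gamma-1)V^{\gamma-2}|\nabla V|_A^2
\le\lambda(\theta-W).
\end{equation}

\begin{lemma}\label{energy}
Let $M>0$, $U=M+W$ and $E(t)=\int h^2U\,dm$. Then for $0<s<t$
$$
E(t)-E(s)+M\int_s^t\!\!\int|\nabla h|_A^2\,dm\,dr
\le\int_s^t\!\!\int\bigl[\lambda(\theta-W)h^2+K_1U|g|^2\bigr]\,dm\,dr.
$$
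\end{lemma}

\begin{proof}
We have $ub_1-vb_2=2h\varrho\,\bar b+(1-h^2)\varrho g$. So the half-sum and the
half-difference of the equations for $u$ and $v$ read
$$
\partial_t\varrho=L^*\varrho,\qquad
\partial_t(h\varrho)=L^*(h\varrho)-\tfrac12\dv\bigl((1-h^2)\varrho g\bigr).
$$
Here $L^*f=\dv J(f)$, where $J(f)=A\nabla f+(\beta-\bar b)f$ and
$\beta^i=\sum_j\partial_{x_j}a^{ij}$. The relations
\begin{gather*}
\partial_t(h^2\varrho)=2h\,\partial_t(h\varrho)-h^2\partial_t\varrho,\\
2hJ(h\varrho)-h^2J(\varrho)=J(h^2\varrho),\qquad
J(h\varrho)-hJ(\varrho)=\varrho A\nabla h
\end{gather*}
give, in the sense of distributions,
\begin{equation}\label{id}
\partial_t(h^2\varrho)=L^*(h^2\varrho)-2|\nabla h|_A^2\varrho
-h\dv\bigl((1-h^2)\varrho g\bigr).
\end{equation}
To justify the chain rule in $t$, mollify $h\varrho$ and $\varrho$ in $x$, which
makes them absolutely continuous in $t$. By (A) their quotient tends to $h$ locally
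uniformly, while its gradient and the mollified fields under the divergence signs
converge in $L^2_{loc}$.

We test (\ref{id}) with $\varphi=\chi_k^2U$. The last term contributes
$\int(1-h^2)\langle g,\nabla(h\varphi)\rangle\,dm$, and by Young's inequality
(with $0/0=0$)
$$
|g|\,|\nabla(h\varphi)|\le\varphi|\nabla h|_A^2
+h^2\frac{|\nabla\varphi|_A^2}{2\varphi}+K_1\varphi|g|^2.
$$
Since $\int h^2\varphi\,dm$ is continuous in time, for all $0<s<t$ we obtain
\begin{multline}\label{cut}
\int h^2\varphi\,dm\,\Big|_s^t+\int_s^t\!\!\int\varphi|\nabla h|_A^2\,dm\,dr\\
\le\int_s^t\!\!\int\Bigl[h^2\Bigl(L\varphi+\frac{|\nabla\varphi|_A^2}{2\varphi}\Bigr)
+K_1U|g|^2\Bigr]\,dm\,dr.
\end{multline}
The product rule, the inequality $6pq\le p^2/2+18q^2$, (\ref{LW}) and (\ref{basic})
show that
\begin{align*}
L\varphi+\frac{|\nabla\varphi|_A^2}{2\varphi}
&=\chi_k^2\Bigl(LW+\frac{|\nabla W|_A^2}{2U}\Bigr)
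+6\chi_k\langle A\nabla W,\nabla\chi_k\rangle\\
&\qquad+U\bigl(L(\chi_k^2)+2|\nabla\chi_k|_A^2\bigr)\\
&\le\chi_k^2\Bigl(LW+\frac{|\nabla W|_A^2}{U}\Bigr)
+U\bigl(L(\chi_k^2)+20|\nabla\chi_k|_A^2\bigr)\\
&\le\chi_k^2\,\lambda(\theta-W)+cV/k
\end{align*}
with a constant $c$ independent of $k$. Substitute this in (\ref{cut}) and let
$k\to\infty$. Fatou's lemma applies to the term with $\nabla h$, and dominated
convergence applies to the other terms because $|h|\le1$ and $m(V)\le\theta$.
\end{proof}

\begin{lemma}\label{poinc}
There is $P>0$, depending only on $d$, $K_1$, $K_2$, $V$, $\gamma$, $\theta$ and
$N_1(\theta)$, such that for almost all $t\ge2$
$$
\theta\int h^2\,dm\le P\int|\nabla h|_A^2\,dm+\frac12\int h^2W\,dm.
$$
\end{lemma}

\begin{proof}
Take a ball $B$ outside which $W\ge4\theta$. By Chebyshev's inequality, $\mu_t(B)$
and $\sigma_t(B)$ lie in $[1/2,1]$ for all $t$. Comparing time $t\ge2$ with the
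times $t-1$ and $t+1$ by means of (A), we see that on $B$ the functions $u$, $v$,
and hence $\varrho$, lie between $1/(2H|B|)$ and $H/|B|$. Therefore (B) gives
$$
\int_Bh^2\,dm-\frac1{m(B)}\Bigl(\int_Bh\,dm\Bigr)^2\le\int_B(h-h_B)^2\,dm
\le P_0\int|\nabla h|_A^2\,dm,
$$
where $P_0=2H^2C_BK_1$. Since $m(h)=0$ and $m(B^c)\le m(B)$,
$$
\frac1{m(B)}\Bigl(\int_Bh\,dm\Bigr)^2=\frac1{m(B)}\Bigl(\int_{B^c}h\,dm\Bigr)^2
\le\int_{B^c}h^2\,dm.
$$
Thus $\int h^2\,dm\le P_0\int|\nabla h|_A^2\,dm+2\int_{B^c}h^2\,dm$.
Multiply by $\theta$ and recall that $2\theta\le W/2$ on $B^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $M=\lambda P$ and let $F(t)=\int h^2W\,dm$, so that $F\le E\le(M+1)F$.
By the Cauchy inequality,
\begin{equation}\label{cs}
\|\mu_t-\sigma_t\|_W^2=4\Bigl(\int|h|W\,dm\Bigr)^2\le4\theta F(t).
\end{equation}
Hence $({\rm H}_3)$ gives $W|g|^2\le4\varepsilon^2N_2(\theta)^2\theta F\,V$, and
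$$
K_1\int U|g|^2\,dm\le4\varepsilon^2K_1(M+1)N_2(\theta)^2\theta^2F\le\frac\lambda4F
$$
provided that
$$
\varepsilon<\varepsilon_0:=\min\Bigl\{1,\
\frac1{4\theta N_2(\theta)}\sqrt{\frac{\lambda}{K_1(M+1)}}\Bigr\}.
$$
Now insert Lemma~\ref{poinc} in Lemma~\ref{energy}. The gradient terms, which are
finite by Lemma~\ref{energy}, cancel. For $2\le s<t$ we are left with
$$
E(t)-E(s)\le-\frac\lambda4\int_s^tF\,dr\le-2\alpha_2\int_s^tE\,dr,
\qquad\alpha_2:=\frac{\lambda}{8(M+1)}.
$$
Since $E(2)\le M+\theta$, Gronwall's lemma and (\ref{cs}) prove (\ref{two}) for
$t\ge2$ with $\alpha_1=2(M+\theta)e^{2\alpha_2}$. For $t\le2$ it holds because
$\|\mu_t-\sigma_t\|_W\le2\theta$.
\end{proof}

\begin{remark}\rm
The proof is unchanged if the exponent $1/2-\gamma$ is raised to $1-\gamma$ in
$({\rm H}_2)$ and to $(1-\gamma)/2$ in $({\rm H}_3)$. For $V=1+|x|^2$ and
$\gamma=1/2$ this admits drifts of linear growth, such as those in
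\cite[Example 3.2]{BRS}.
\end{remark}

\begin{remark}\label{need}\rm
Condition (\ref{int}) cannot be deleted from the definition of a solution.
Let $d=1$, $A=1$, $V=(1+x^2)^2$, $\gamma=1/4$, and let $\mathcal N_a$ be the
Gaussian measure with mean $a$ and variance $1$. For $t>0$ the measure
$$
\mu_t=(1-p)\mathcal N_0+p\,\mathcal N_{e^t/p},\qquad p=1-e^{-t},
$$
has mean $e^t$. Let $u$ be its density and $G$ its distribution function. Define
$b(\cdot,\mu_t)=(\partial_xu-\partial_tG)/u$, and put
$b(x,\mu)=-x+2\int y\,\mu(dy)$ for all other $\mu$. Each of these fields has at most
linear growth, and $\int b(x,\mu)\,\mu(dx)=\int x\,\mu(dx)$ for all $\mu\in\PV$.
So $x\in I_+^W$, and $({\rm H}_1)$--$({\rm H}_3)$ hold because they involve only
centred measures, for which $b=-x$. The measure $\nu=\mathcal N_0$ is stationary.
The family $\{\mu_t\}$ also satisfies (\ref{weak}) with this $\nu$, since
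$\mu_t\to\nu$ in variation as $t\to0$ and $bu$ is locally bounded up to $t=0$.
However, $\|\mu_t-\nu\|_W\ge e^t$ for $t>0$.
\end{remark}

\section{Existence of stationary solutions}

In \cite[Theorem 3.1]{BRS} the stationary solution is assumed to exist, and
conditions for this are found separately by Schauder's theorem. For small
$\varepsilon$, existence follows from (\ref{two}). As in \cite[Section 3]{BRS}, we
suppose here that the Cauchy problem (\ref{eq}) is solvable on $[0,\infty)$.

\begin{proposition}\label{exist}
Under the hypotheses of Theorem~{\rm\ref{main}}, for every
$\varepsilon\in[0,\varepsilon_0)$ the set $\M_\theta$ contains exactly one stationary
solution.
\end{proposition}

\begin{proof}
Uniqueness is clear from (\ref{two}). Let $\mu_0=\nu$. Estimate (\ref{two}) with
$\sigma_t=\mu_{t+s}$, $s\ge0$, shows that $\mu_t$ converges in the norm
$\|\cdot\|_W$ to a probability measure $\mu$. We have $\mu\in\M_\theta$, since the
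integral of $V$ is lower semicontinuous in this norm and the integrals of functions
from $I_0^W\cup I_+^W$ are continuous. For $\varphi\in C_0^\infty(\R^d)$, condition
$({\rm H}_3)$ shows that $L_{\mu_s}\varphi\to L_\mu\varphi$ uniformly as
$s\to\infty$. Hence
$$
\mu(L_\mu\varphi)=\lim_{t\to\infty}\int_t^{t+1}\mu_s(L_{\mu_s}\varphi)\,ds
=\lim_{t\to\infty}\bigl(\mu_{t+1}(\varphi)-\mu_t(\varphi)\bigr)=0,
$$
so $\mu$ is stationary.
\end{proof}

\begin{remark}\rm
The second convergence theorem of \cite{BRS}, Theorem 3.3 there, follows as well.
It assumes $({\rm H}_1)$--$({\rm H}_3)$ with $\delta=0$ and with $\M_\alpha$ replaced
by $\{\mu\in\PV\colon\mu(V)\le\alpha\}$, and all our proofs remain valid after this
replacement. Take $\theta=1+C/\Lambda$. By (\ref{mom1}), every solution satisfies
$\mu_t(V)\le\theta$ after a time depending only on $\mu_0(V)$ and $\Lambda$.
From that time on, Theorem~\ref{main} and Proposition~\ref{exist} apply.
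Thus $\varepsilon_0$, $\alpha_2$ and the limit $\mu$ are the same for all initial
conditions in $\PV$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
D.G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic
equations, Arch. Rational Mech. Anal. 25 (1967) 81--122.

\bibitem{BCG}
D. Bakry, P. Cattiaux, A. Guillin, Rate of convergence for ergodic continuous Markov
processes: Lyapunov versus Poincar\'e, J. Funct. Anal. 254 (2008) 727--759.

\bibitem{BKrRS}
V.I. Bogachev, T.I. Krasovitskii, M. R\"ockner, S.V. Shaposhnikov, Asymptotic
behaviour of solutions to Fokker--Planck--Kolmogorov equations, SFB 1283 preprint
25001, Bielefeld University.

\bibitem{BKR}
V.I. Bogachev, N.V. Krylov, M. R\"ockner, On regularity of transition probabilities
and invariant measures of singular diffusions under minimal conditions, Comm. Partial
Differential Equations 26 (2001) 2037--2080.

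\bibitem{book}
V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov,
Fokker--Planck--Kolmogorov Equations, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{BRS16}
V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, Distances between transition
probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov
equations, J. Funct. Anal. 271 (2016) 1262--1300.

\bibitem{BRS}
V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, Convergence in variation of solutions
of nonlinear Fokker--Planck--Kolmogorov equations to stationary measures,
J. Funct. Anal. 276 (2019) 3681--3713. Statements are numbered here as in the arXiv
version of January 2018.

\bibitem{BRS2}
V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, On convergence to stationary
distributions for solutions of nonlinear Fokker--Planck--Kolmogorov equations,
J. Math. Sci. 242 (2019) 69--84.

\bibitem{But}
O.A. Butkovsky, On ergodic properties of nonlinear Markov chains and stochastic
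McKean--Vlasov equations, Theory Probab. Appl. 58 (2014) 661--674.

\bibitem{EGZ}
A. Eberle, A. Guillin, R. Zimmer, Quantitative Harris-type theorems for diffusions and
McKean--Vlasov processes, Trans. Amer. Math. Soc. 371 (2019) 7135--7173.

\bibitem{HM}
M. Hairer, J.C. Mattingly, Yet another look at Harris' ergodic theorem for Markov
chains, in: Seminar on Stochastic Analysis, Random Fields and Applications VI,
Birkh\"auser, Basel, 2011, pp. 109--117.

\bibitem{HWX}
S. Hua, T. Wang, L. Xie, Long-time behavior of McKean--Vlasov stochastic systems with
singular coefficients, arXiv:2609.27267.

\bibitem{LC}
L. Le Cam, Asymptotic Methods in Statistical Decision Theory, Springer, New York, 1986.

\bibitem{MMP}
P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an
illustration on growth models, J. Math. Pures Appl. 84 (2005) 1235--1260.

\bibitem{Wang}
F.-Y. Wang, Exponential ergodicity for singular reflecting McKean--Vlasov SDEs,
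Stochastic Process. Appl. 160 (2023) 265--293.

\end{thebibliography}

\end{document}
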